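# Strict convexity of the pressure for quantum gases and Coulomb matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermodynamics takes for granted that the energy and particle densities of a substance determine its temperature, pressure and chemical potentials. In statistical mechanics, this amounts to strict convexity of the grand canonical pressure. For quantum particles in the continuum, only special cases of the isothermal statement have been available, dating from the early 1970s. We prove local strong convexity jointly in the inverse temperature and the log-fugacities, at every positive temperature. The result covers Bose and Fermi mixtures with superstable pair interactions and integrable tails, allowing hard cores, discontinuous potentials and external fields. It also covers Coulomb matter made of electrons and quantum nuclei. In particular, these systems have strictly positive compressibility and heat capacity, and their entropy has a locally Lipschitz gradient. The proof rests on a general lower bound for the variance of a conserved quantity in a quantum Gibbs state, which requires no path integral, decay of correlations, or propagation estimate.

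## 1. Introduction

### 1.1. A motivating example

Consider fermions moving in a plane, in a perpendicular magnetic field. At zero temperature and without interactions, the density does not change while the chemical potential crosses the gap between two Landau levels. Viewed as functions of the density, the chemical potential and the pressure therefore jump. Repulsive interactions are expected to produce further plateaus at fractional fillings, and this incompressibility underlies the theory of the fractional quantum Hall effect.

At positive temperature the free gas has no plateaus, as one sees from the Fermi–Dirac distribution. The same should hold for the interacting gas, since heat ought to create charged excitations whose number responds to the chemical potential. However, at arbitrary density and coupling there is no description of these excitations on which to base a proof.

The same issue arises for ordinary matter. Lieb and Lebowitz (1972) constructed the thermodynamic limit for electrons and nuclei and showed that the entropy is concave. A concave function may have corners, and at a corner the substance would fail to have a definite temperature or chemical potential. General principles do not exclude this: Fisher (1972) and Milton and Fisher (1983) constructed classical many-body interactions for which the pressure is a discontinuous function of the density. In the axiomatic thermodynamics of Lieb and Yngvason (1999), local Lipschitz continuity of the pressure is one of the postulates. Can it be derived from the Schrödinger operator?

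### 1.2. Overview of results

We show that it can. The Hessian of the log-partition function is the covariance matrix of the energy $H$ and the particle numbers $\mathbf N=(N_1,\dots,N_k)$, and we bound this matrix from below by a multiple of the volume. The following special cases can be stated at once; definitions are in Section 2.

**Corollary 1.1.** *Consider finitely many species of bosons or fermions in a ball or cube $\Lambda$, possibly in a uniform magnetic field and a bounded external potential, with one of the following interactions:*

- *(a) hard spheres, with or without a square well, in any dimension;*
- *(b) the Lennard-Jones potential in dimension three;*
- *(c) the repulsive Yukawa potential in dimension two or three;*
- *(d) the Coulomb interaction of electrons and nuclei in dimension three.*

*For every positive temperature and all chemical potentials there is $c>0$ such that, in the grand canonical Gibbs state in any sufficiently large $\Lambda$,*
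$$\operatorname{Var}(aH+b\cdot\mathbf N)\ge c\,|\Lambda|\,(a^2+|b|^2)\qquad(a\in\mathbb R,\ b\in\mathbb R^k),$$
*where in case (d) the vector $b$ is required to be orthogonal to the vector of charges. In the thermodynamic limit, the entropy is continuously differentiable. The temperature, pressure and chemical potentials are locally Lipschitz functions of the energy and particle densities.*

The corollary follows from Theorems 5.1, 6.1 and 7.1. The restriction in (d) is necessary: bulk matter is neutral, so its chemical potentials are defined only up to a multiple of the charges. We do not assume the absence of phase transitions, and the conclusions hold throughout coexistence regions. Spin states may be counted as separate species, so the bound also gives a positive spin susceptibility.

### 1.3. Discussion / related work

For classical gases, continuity of the pressure in the density was proved by Ruelle (1963), Dobrushin and Minlos (1967), and Ginibre (1967), whose inequality bounds the compressibility from below by comparing consecutive particle numbers. Ruelle (1970) treated superstable interactions, and Rechtman and Penrose (1978) studied continuity of the temperature. Dereudre and Flimmel (2024) obtained volume-order variance bounds for a wide class of Gibbs point processes.

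For quantum lattice systems, strict convexity goes back to Griffiths and Ruelle (1971). Anshu et al. (2021) proved a quantitative version for bounded interactions of finite range.

Less is known for quantum particles in the continuum. Ginibre (1970) proved continuity of the pressure in the density for hard-core or repulsive interactions, with Boltzmann statistics or for bosons at low density. The closest earlier result is that of Pastur (1973). He obtained a Lipschitz pressure for all three statistics when the potential $v$ is $C^2$ outside the core and $v+\delta(2rv'-r^2v'')$ is stable for some $\delta>0$. For such potentials, the one-component isothermal consequence of our theorems is therefore not new. To our knowledge, there is no earlier result in the continuum quantum setting that controls the temperature and composition directions, allows general nonsmooth interactions and external fields, or gives strong convexity for Coulomb matter.

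Our proof draws on two ideas from other subjects. The first is a number–phase uncertainty relation for the square root of the density matrix. Lee (2026) used it to obtain extensive charge fluctuations under the assumption that a certain nonlinear correlator converges rapidly to a nonzero value. The second is the analyticity of out-of-time-order correlators in a strip, used by Maldacena, Shenker and Stanford (2016) to bound quantum chaos under a factorization assumption. Ma, Li and Deng (2026) replace that assumption, for averaged correlators, by a static bound on the edges of the strip. We use the normal derivative at one point of the edge to prove, for Gibbs states, the phase fluctuation bound that the uncertainty relation needs.

Our constants are not uniform as the temperature tends to zero, and the example above shows that they cannot be.

### 1.4. Intuition for the result

Let $\rho$ be the Gibbs state and $\Omega=\rho^{1/2}$. Let $A_x$ insert one isolated particle near $x$, where $x$ ranges over $m$ well-separated sites and $m$ is comparable to $|\Lambda|$. The Hilbert–Schmidt operator
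$$Y=\sum_x\big(A_x\Omega A_x^*-A_x^*\Omega A_x\big)$$
has an inner product of order $m$ with $(N-\langle N\rangle)\Omega$. By Cauchy–Schwarz, it suffices to show that $\|Y\|_2^2=O(m)$.

In a classical gas, the $m^2$ cross terms are small because distant insertions have nearly independent costs. In a quantum gas, $\Omega$ is not a local object, and we do not estimate these terms separately. Instead, we find their sum among the boundary values of a harmonic function on a strip. Up to single-site errors, this function is nonnegative. It vanishes at one boundary point, and its normal derivative there is a sum of interaction energies between inserted particles, which is $O(m)$. As in Hopf's lemma, this forces the boundary values to be $O(m)$ on average.

### 1.5. Organization of the paper

Section 2 defines the models. Section 3 proves a fluctuation theorem for abstract Gibbs states, and Section 4 constructs the insertion operators to which it is applied. Sections 5 and 6 treat short-range interactions and Coulomb matter. Section 7 passes to the thermodynamic limit. A priori bounds and questions of operator domains are deferred to the appendices.

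## 2. Model

### 2.1. Hamiltonians

There are $k$ species $\sigma$, each consisting of spinless bosons or fermions of mass $M_\sigma$. The container $\Lambda\subset\mathbb R^d$ is an open ball or cube of diameter $L\ge1$, and $\mathcal F(\Lambda)$ is the tensor product of the $k$ Fock spaces over $L^2(\Lambda)$. We write $N=\sum_\sigma N_\sigma$. A *configuration* $\gamma$ is a finite family of positions $u_j$ with species $\sigma_j$. The Hamiltonian is $H=T+U+W$, where
$$T=\sum_j\frac{\pi_j^2}{2M_{\sigma_j}},\qquad U=\sum_jU_{\sigma_j}(u_j),\qquad W=\sum_{i<j}v_{\sigma_i\sigma_j}(u_i-u_j),$$
and $\pi_j=-i\nabla_j-\mathbf a_{\sigma_j}(u_j)$. The vector potentials $\mathbf a_\sigma$ are linear, and the $U_\sigma$ are real and bounded. The potentials $v_{\sigma\tau}(u)=v_{\tau\sigma}(-u)$ take values in $(-\infty,\infty]$. We assume that $\{v_{\sigma\tau}<\infty\}$ is open and that $v_{\sigma\tau}$ is locally square integrable there. The interaction between two configurations is denoted $I(\gamma,\gamma')$, so that $W(\gamma\cup\gamma')=W(\gamma)+W(\gamma')+I(\gamma,\gamma')$.

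Let $\mathcal D\subset\mathcal F(\Lambda)$ consist of the finite-particle vectors that are smooth and compactly supported in the set of configurations in $\Lambda$ with $W<\infty$. The Hilbert space is the closure of $\mathcal D$, and $H$ is the Friedrichs extension from $\mathcal D$. We assume one of the following two sets of conditions. Below, $n_\square$ is the number of particles in a cube $\square$ of the unit grid.

**Conditions 2.1 (short range).**

1. $W\ge\sum_\square(c_1n_\square^2-c_2n_\square)$ for some $c_1,c_2>0$.
2. There are $R\ge1$ and a bounded nonincreasing function $\bar v\ge0$ with $\int_{\mathbb R^d}\bar v(|u|)\,du<\infty$, such that $v_{\sigma\tau}(u)\ge-\bar v(|u|)$ for all $u$, and $v_{\sigma\tau}(u)\le\bar v(|u|)$ for $|u|\ge R$.

**Conditions 2.2 (Coulomb).**

1. $d=3$ and $v_{\sigma\tau}(u)=z_\sigma z_\tau/|u|$, with the value $0$ at $u=0$.
2. Each species consists either of fermions with $z_\sigma=-1$ (electrons), or of bosons or fermions with $z_\sigma\in\{1,2,\dots\}$ (nuclei). Both signs occur.

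Let $\mathcal V=\mathbb R^k$ in the short-range case and $\mathcal V=\{b:b\cdot z=0\}$ in the Coulomb case.

### 2.2. Gibbs states

For $\theta=(\beta,\alpha)\in(0,\infty)\times\mathbb R^k$, set
$$Z_\Lambda=\operatorname{Tr}e^{-\beta H+\alpha\cdot\mathbf N},\qquad p_\Lambda=\frac{\log Z_\Lambda}{|\Lambda|},\qquad K=\beta H-\alpha\cdot\mathbf N+\log Z_\Lambda .$$
The Gibbs state is $\rho=e^{-K}$, with expectation $\langle\cdot\rangle$. The chemical potentials are $\alpha/\beta$ and the pressure is $p_\Lambda/\beta$.

We need an auxiliary function $\mathcal E$ of the configuration. In the short-range case, $\mathcal E=\sum_\square n_\square^2$. In the Coulomb case, fix $r>0$ and a smooth radial probability density $\vartheta$ supported in the ball $B(0,r)$, and let
$$\varrho_\gamma=\sum_jz_{\sigma_j}\vartheta(\cdot-u_j),\qquad\Phi_\gamma=\varrho_\gamma*|\cdot|^{-1},\qquad\mathcal E(\gamma)=\int|\nabla\Phi_\gamma|^2 .$$

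Throughout, $\theta$ ranges over a fixed compact set $\mathcal K$. Positive constants $c,C$ may depend on the model, on $\mathcal K$, and on auxiliary choices such as $r$. They never depend on $\Lambda$ or on $\theta\in\mathcal K$.

**Proposition 2.3.** *There is $C$ such that for every $\lambda\ge0$,*
$$T+|W|+\mathcal E+\lambda N\le CH+C_\lambda|\Lambda|\tag{2.1}$$
*as quadratic forms. Moreover, $0\le\log Z_\Lambda\le C|\Lambda|$ and $\langle T+\mathcal E+N\rangle\le C|\Lambda|$.*

*Proof.* These are stability estimates; see Appendix A. ∎

Since $H$ and $\mathbf N$ commute, (2.1) implies that $H$ and $K$ have the same domain. Since $\mathcal K$ is arbitrary, $H$ and $\mathbf N$ have moments of all orders.

## 3. Fluctuation theorem

In this section $\rho=e^{-K}$ is any density matrix with $K$ self-adjoint and $\operatorname{Tr}K^2\rho<\infty$. The operators $N_1,\dots,N_k$ are self-adjoint, have finite variance, and are diagonal in an orthonormal eigenbasis of $K$. Matrix elements refer to this basis, and $p_i=e^{-K_i}$. We write
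$$\Omega=\rho^{1/2},\qquad Y(t)=e^{itK}Ye^{-itK},\qquad\langle Y,Y'\rangle=\operatorname{Tr}Y^*Y',\qquad(Y,Y')=\operatorname{Tr}\Omega Y^*\Omega Y'.$$
Both inner products are invariant under $Y\mapsto Y(t)$. Their norms are denoted $\|\cdot\|_2$ and $\|\cdot\|_\rho$.

**Definition 3.1.** A *probe of charge* $q\in\mathbb R^k$ is a family of $m$ operators $A_x$ of norm at most one, such that:

1. $A_x$ and $A_x^*$ preserve the domain of $K$;
2. $A_x$ maps each eigenspace $\{\mathbf N=n\}$ into $\{\mathbf N=n+q\}$;
3. for a fixed $\varepsilon=\pm1$ and all $x\ne y$, we have $A_xA_y=\varepsilon A_yA_x$ and $A_x^*A_y=\varepsilon A_yA_x^*$.

Given a probe, define for $x\ne y$, on the domain of $K$,
$$D_{xy}=KA_y^*A_x+A_y^*A_xK-A_y^*KA_x-\varepsilon A_xKA_y^*=\varepsilon[K,A_x]A_y^*-A_y^*[K,A_x],\tag{3.1}$$
and set
$$E=\sum_x\Big(\|[K,A_x]\Omega\|_2^2+\|[K,A_x^*]\Omega\|_2^2\Big),\qquad J=\sup_{s\in\mathbb R}\Big|\sum_{x\ne y}\operatorname{Tr}\big(\Omega D_{xy}\Omega\,(A_x^*A_y)(s)\big)\Big|.$$
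These are finite, since by the closed graph theorem the commutators are bounded relative to $K$. The *spectral measure* of the probe is
$$\nu=\sum_x\sum_{i,j}p_j\,|(A_x)_{ij}|^2\,\delta_{K_i-K_j}.$$

The theorem concerns two probes of the same charge $q$ and size $m$, with spectral measures $\nu_1,\nu_2$, and a constant $C_0$.

**Condition 3.2.** Both probes satisfy $E+J\le C_0m$.

**Condition 3.3.** There are intervals $\mathcal I_1,\mathcal I_2\subset[-C_0,C_0]$, at distance at least one from each other, with $\nu_i(\mathcal I_i)\ge m/C_0$.

The first condition says that the operators cost little energy and interact weakly with one another. The second says that they act on the state at two distinct energy transfers.

**Theorem 3.4.** *Under Conditions 3.2 and 3.3, there is $c>0$, depending only on $C_0$, such that*
$$\operatorname{Var}(aK+b\cdot\mathbf N)\ge c\,m\,\big(a^2+(b\cdot q)^2\big)\qquad(a\in\mathbb R,\ b\in\mathbb R^k).$$

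*Proof.* Let $\ell(\omega)=a\omega+b\cdot q$ and $\|\ell\|=|a|+|b\cdot q|$. We have $\ell(\omega)e^{-\omega^2}=\int f(s)e^{-is\omega}ds$ with $|f(s)|\le C\|\ell\|(1+|s|)e^{-s^2/4}$. Lemma 3.5 below and Condition 3.2 therefore give
$$\int\ell(\omega)^2e^{-\omega^2-\omega/2}\,d\nu_i(\omega)\le C\|\ell\|\sqrt{m\operatorname{Var}(aK+b\cdot\mathbf N)}\qquad(i=1,2).$$
If $|\ell|\le\delta$ at a point of $\mathcal I_1$ and at a point of $\mathcal I_2$, then $|a|\le2\delta$ and $|b\cdot q|\le(1+2C_0)\delta$. Hence $|\ell|\ge c\|\ell\|$ on the whole of at least one of the two intervals. For that $i$, the left side is at least $cm\|\ell\|^2$. ∎

**Lemma 3.5.** *For any probe of charge $q$ and any $a,s\in\mathbb R$, $b\in\mathbb R^k$,*
$$\Big|\int(a\omega+b\cdot q)\,e^{-is\omega-\omega/2}\,d\nu(\omega)\Big|^2\le e^{2\pi|s|}\Big(8m+\tfrac23E+2J\Big)\operatorname{Var}(aK+b\cdot\mathbf N).$$

*Proof.* Put $S=8m+\frac23E+2J$ and $B_x=A_x(s)$, and let
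$$\xi_x=A_x\Omega B_x^*,\qquad\eta_x=B_x^*\Omega A_x,\qquad\xi=\sum_x\xi_x,\qquad\eta=\sum_x\eta_x,\qquad\Delta=\inf_t\|\xi-\eta(t)\|_2^2 .$$

*Step 1: reduction to a bound on $\Delta$.* Let $X=aK+b\cdot\mathbf N$ and $\hat X=(X-\langle X\rangle)\Omega$. Since $\hat X$ is diagonal, for every $t$,
$$\langle\hat X,\xi-\eta(t)\rangle=\sum_x\sum_{i,j}(X_i-X_j)\sqrt{p_ip_j}\,|(A_x)_{ij}|^2e^{-is(K_i-K_j)}.$$
The sums converge absolutely by Cauchy–Schwarz. The right side is the integral in the lemma, and $\|\hat X\|_2^2=\operatorname{Var}X$. So it suffices to prove that $\Delta\le e^{2\pi|s|}S$.

*Step 2: a harmonic function.* For $x\ne y$ and $0\le\operatorname{Re}\zeta\le\frac12$, define
$$F_{xy}(\zeta)=\varepsilon\operatorname{Tr}\big(A_y^*\,\rho^\zeta A_x\rho^{1/2-\zeta}\,B_y\,\rho^\zeta B_x^*\rho^{1/2-\zeta}\big).$$
Let $\tilde F_{xy}$ be the same expression with the letters $A$ and $B$ interchanged. For bounded $Y$, the squared matrix elements of $\rho^\zeta Y\rho^{1/2-\zeta}$ are dominated by the summable array $(p_i+p_j)|Y_{ij}|^2$. This Hilbert–Schmidt valued function is therefore bounded and continuous on the closed strip, and analytic inside. Consequently,
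$$h(\zeta)=\sum_{x\ne y}\operatorname{Re}\Big[(F_{xy}+\tilde F_{xy})(0)-(F_{xy}+\tilde F_{xy})(\zeta)\Big]$$
is bounded, continuous, and harmonic inside the strip, with $h(0)=0$.

*Step 3: the normal derivative.* Let $Y$ be one of $A_x,B_x$ or their adjoints. At $\zeta=0$, along the real axis, $\rho^\zeta Y\rho^{1/2-\zeta}$ has right derivative $-[K,Y]\Omega$ in Hilbert–Schmidt norm. Indeed, for $0<\zeta\le\frac14$ the squared matrix elements of the difference quotient are dominated by $((K_i-K_j)^2p_j+Cp_i)|Y_{ij}|^2$. Using Definition 3.1(3), we get
$$F_{xy}'(0)=-\operatorname{Tr}\big(\Omega A_y^*[K,A_x]\Omega B_x^*B_y\big)-\varepsilon\operatorname{Tr}\big(\Omega B_y[K,B_x^*]\Omega A_y^*A_x\big),$$
$$\overline{\tilde F_{xy}'(0)}=\varepsilon\operatorname{Tr}\big(\Omega[K,A_x]A_y^*\Omega B_x^*B_y\big)+\operatorname{Tr}\big(\Omega[K,B_x^*]B_y\Omega A_y^*A_x\big).$$
By (3.1), the sum of these two expressions is
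$$\operatorname{Tr}\big(\Omega D_{xy}\Omega(A_x^*A_y)(s)\big)+\operatorname{Tr}\big(\Omega D_{yx}\Omega(A_y^*A_x)(-s)\big).$$
Thus $h'(0)\le2J$.

*Step 4: boundary values.* On both edges, $F_{xy}=(Y_1,Y_2')$ and $\tilde F_{xy}=(Y_2,Y_1')$, with the operators listed below. The last two columns follow from cyclicity of the trace.

| $\zeta$ | $Y_1$ | $Y_1'$ | $Y_2$ | $Y_2'$ | $(Y_1,Y_2)$ | $(Y_1',Y_2')$ |
|---|---|---|---|---|---|---|
| $it$ | $A_x^*A_y(t)$ | $\varepsilon A_y(t)A_x^*$ | $B_x^*B_y(t)$ | $\varepsilon B_y(t)B_x^*$ | $\langle\xi_y(t),\xi_x\rangle$ | $\langle\eta_y(t),\eta_x\rangle$ |
| $\frac12+it$ | $A_y(t)B_x$ | $\varepsilon B_xA_y(t)$ | $B_y(t)A_x$ | $\varepsilon A_xB_y(t)$ | $\langle\eta_y(t),\xi_x\rangle$ | $\langle\xi_y(t),\eta_x\rangle$ |

We use the identity
$$\operatorname{Re}\big[(Y_1,Y_2')+(Y_2,Y_1')\big]=\operatorname{Re}\big[(Y_1,Y_2)+(Y_1',Y_2')-(Y_1-Y_1',Y_2-Y_2')\big].$$
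Let $R_0(t)$ and $R_1(t)$ denote $\sum_{x\ne y}\operatorname{Re}(Y_1-Y_1',Y_2-Y_2')$ for the first and second row, respectively. Adding and subtracting the terms $x=y$ in the sums of Hilbert–Schmidt inner products gives
$$h(it)=\tfrac12\|\xi-\xi(t)\|_2^2+\tfrac12\|\eta-\eta(t)\|_2^2-\tfrac12\sum_x\big(\|\xi_x-\xi_x(t)\|_2^2+\|\eta_x-\eta_x(t)\|_2^2\big)+R_0(t),$$
$$h(\tfrac12+it)=\tfrac12\|\xi-\eta(t)\|_2^2+\tfrac12\|\eta-\xi(t)\|_2^2-\tfrac12\sum_x\big(\|\xi_x-\eta_x(t)\|_2^2+\|\eta_x-\xi_x(t)\|_2^2\big)+R_1(t).$$
Now $\|\xi_x\|_2,\|\eta_x\|_2\le1$, and
$$\|\xi_x-\xi_x(t)\|_2\le2\|(A_x(t)-A_x)\Omega\|_2\le2|t|\,\|[K,A_x]\Omega\|_2 .$$
The same bound holds for $\eta_x$, with $A_x^*$ in place of $A_x$. Therefore
$$h(it)\ge R_0(t)-2Et^2,\qquad h(\tfrac12+it)\ge\Delta-4m+R_1(t).\tag{3.2}$$

*Step 5: the Poisson formula.* For real $\zeta\in(0,\frac12)$,
$$\frac{h(\zeta)}{\sin2\pi\zeta}=\int_{\mathbb R}\frac{h(it)\,dt}{\cosh2\pi t-\cos2\pi\zeta}+\int_{\mathbb R}\frac{h(\frac12+it)\,dt}{\cosh2\pi t+\cos2\pi\zeta}.$$
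As $\zeta\downarrow0$, the first denominator decreases to $2\sinh^2\pi t$ and the second increases to $2\cosh^2\pi t$. Also, $\pi\int t^2\sinh^{-2}(\pi t)\,dt=\frac13$ and $\pi\int\cosh^{-2}(\pi t)\,dt=2$. Inserting (3.2) and using Step 3 and Fatou's lemma, we obtain
$$2\Delta+\pi\int\frac{R_0(t)}{\sinh^2\pi t}\,dt+\pi\int\frac{R_1(t)}{\cosh^2\pi t}\,dt\le S,\tag{3.3}$$
provided the negative parts of the integrands are integrable.

First take $s=0$. Then $R_0$ and $R_1$ are the nonnegative functions
$$Q_0(t)=\sum_{x\ne y}\|A_x^*A_y(t)-\varepsilon A_y(t)A_x^*\|_\rho^2,\qquad Q_1(t)=\sum_{x\ne y}\|A_y(t)A_x-\varepsilon A_xA_y(t)\|_\rho^2,$$
so (3.3) yields
$$\pi\int\frac{Q_0(t)}{\sinh^2\pi t}\,dt+\pi\int\frac{Q_1(t)}{\cosh^2\pi t}\,dt\le S.\tag{3.4}$$
For general $s$, Cauchy–Schwarz and time invariance give
$$|R_0(t)|\le Q_0(t),\qquad|R_1(t)|\le\tfrac12Q_1(t-s)+\tfrac12Q_1(t+s).$$
Since $\cosh\pi(t\pm s)\le e^{\pi|s|}\cosh\pi t$, it follows from (3.4) that the integrals in (3.3) converge absolutely and together contribute at least $-e^{2\pi|s|}S$. Hence $2\Delta\le S+e^{2\pi|s|}S$, as required. ∎

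## 4. Insertion operators

We return to the models of Section 2. A bare creation operator would place particles inside hard cores, so we insert only where there is room.

Fix $r>0$, with $r\ge R$ in the short-range case, and a nonzero $q\in\{0,1,\dots\}^k$. A *cluster* is a configuration with $q_\sigma$ particles of each species $\sigma$. Let $x$ range over the points of $10r\mathbb Z^d$ with $B(x,5r)\subset\Lambda$. For large $L$, their number satisfies
$$\frac{|\Lambda|}{2(10r)^d}\le m\le C|\Lambda|.\tag{4.1}$$

Choose a smooth function $0\le f\le1$, supported in $B(0,4r)$ and equal to one on $B(0,3r)$. Put $\chi=1-f^4$, so that $|\nabla\chi|^2+|\nabla^2\chi|^2\le C(1-\chi^2)$, where $\nabla^2$ is the Laplacian. Let $\Gamma_x$ be multiplication by $\prod_j\chi(u_j-x)$. Since $\sum_j(1-t_j)\prod_{i\ne j}t_i\le1$ for $t_j\in[0,1]$,
$$\sum_j\big(|\nabla_j\Gamma_x|^2+|\nabla_j^2\Gamma_x|^2\big)\le C,\tag{4.2}$$
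whatever the number of particles.

For a wave function $\phi$ of a cluster in $B(x,r)$, let $A_x[\phi]=a^*(\phi)\Gamma_x$, where $a^*(\phi)$ is the product creation operator that produces $\phi$ from the vacuum. In the factorization $\mathcal F(\Lambda)\cong\mathcal F(B(x,3r))\otimes\mathcal F(\Lambda\setminus B(x,3r))$, this is $|\phi\rangle\langle0|\otimes\Gamma_x$. In particular,
$$A_x[\phi]^*A_x[\phi]=\|\phi\|^2\,\Gamma_x^2 .\tag{4.3}$$

Fix a normalized, smooth cluster wave function $\varphi$, compactly supported in the clusters in $B(0,r)$ with $W<\infty$. Given $\kappa\ge0$ and a unit vector $\mathbf e$, set
$$\varphi_x(u_1,u_2,\dots)=\varphi(u_1-x,u_2-x,\dots)\prod_je^{i(\kappa\mathbf e+\mathbf a_{\sigma_j}(x))\cdot u_j},\qquad A_x=A_x[\varphi_x].$$
With $g=\sum_\sigma q_\sigma/(2M_\sigma)$, linearity of the vector potentials gives
$$\|(H-g\kappa^2)\varphi_x\|\le C(1+\kappa),\tag{4.4}$$
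uniformly in $x$ and $\kappa$. The operators $A_x$ and $A_x^*$ preserve $\mathcal D$. As the balls $B(x,4r)$ are disjoint, they satisfy Definition 3.1(2) and (3), with $\varepsilon=-1$ exactly when a cluster contains an odd number of fermions.

We next compute $D_{xy}$ on $\mathcal D$. Factor the Fock space over $B(x,3r)$, $B(y,3r)$ and the remainder. Then $A_y^*A_x$ replaces a cluster $\gamma'$ at $y$ by a cluster $\gamma$ at $x$, and
$$A_y^*A_x=\pm\operatorname{Op}\big[\varphi_x(\gamma)\overline{\varphi_y(\gamma')}\big]\otimes\Gamma_x\Gamma_y,$$
where $\operatorname{Op}$ denotes the operator with the given kernel. The commutators of $A_x$ with $T$, $U$ and $\mathbf N$ involve only particles in $B(x,4r)$, so they drop out of the second expression in (3.1). If $\gamma_0$ is the remaining configuration, $W$ contributes the factor
$$W(\gamma_0\cup\gamma)+W(\gamma_0\cup\gamma')-W(\gamma_0\cup\gamma\cup\gamma')-W(\gamma_0)=-I(\gamma,\gamma').$$
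Thus, with the same sign as above,
$$D_{xy}=\pm\operatorname{Op}\big[-\beta\,\varphi_x(\gamma)\,I(\gamma,\gamma')\,\overline{\varphi_y(\gamma')}\big]\otimes\Gamma_x\Gamma_y .\tag{4.5}$$

**Conditions 4.1.** For all large $L$:

1. $\sum_x\langle\Gamma_x^2\rangle\ge cm$.
2. There are functions $w_x$ of the configuration, with $\sum_xw_x^2\le C(\mathcal E+m)$, such that $|I(\gamma,\gamma_0)|\le\min\{w_x(\gamma_0),w_x(\gamma_0\cup\gamma)\}$ whenever $\gamma$ is a cluster in $B(x,r)$ and $\gamma_0$ avoids $B(x,3r)$.
3. The operators (4.5) give $J\le Cm$, for every $\kappa$.

**Proposition 4.2.** *Under Conditions 4.1, for all large $L$ and all $a,b$,*
$$\operatorname{Var}(aH+b\cdot\mathbf N)\ge c\,|\Lambda|\,\big(a^2+(b\cdot q)^2\big).$$

*Proof.* Let $I_x$ be multiplication by the interaction between the particles inside and outside $B(x,3r)$. On $\mathcal D$,
$$[H,A_x]-g\kappa^2A_x=A_x[(H-g\kappa^2)\varphi_x]+a^*(\varphi_x)[T,\Gamma_x]+I_xA_x,$$
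$$[H,A_x^*]+g\kappa^2A_x^*=-A_x[(H-g\kappa^2)\varphi_x]^*+[T,\Gamma_x]a(\varphi_x)-A_x^*I_x .$$
Apply these to $\psi\in\mathcal D$. In each line, the first term has norm at most $C(1+\kappa)\|\psi\|$, by (4.3) and (4.4). The last has norm at most $\|w_x\psi\|$, by Condition 4.1(2).

For the middle terms, note that
$$[T,\Gamma_x]=-\sum_j\frac{2i(\nabla_j\Gamma_x)\cdot\pi_j+\nabla_j^2\Gamma_x}{2M_{\sigma_j}}.$$
The coefficients vanish unless $B(x,3r)$ is empty. So the middle terms equal $|\varphi_x\rangle\langle0|\otimes[T,\Gamma_x]$ and $|0\rangle\langle\varphi_x|\otimes[T,\Gamma_x]$. By (4.2) and Cauchy–Schwarz, each has squared norm on $\psi$ at most
$$C\int\sum_{j:\,u_j\in B(x,4r)}\big(|\pi_j\psi|^2+|\psi|^2\big).$$
Summing over $x$, and writing $\omega_\kappa=\beta g\kappa^2-\alpha\cdot q$, we obtain
$$\sum_x\Big(\|([K,A_x]-\omega_\kappa A_x)\psi\|^2+\|([K,A_x^*]+\omega_\kappa A_x^*)\psi\|^2\Big)\le C\big\langle\psi,\big(T+N+\mathcal E+(1+\kappa^2)m\big)\psi\big\rangle,\tag{4.6}$$
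with $C$ independent of $\kappa$. Appendix B deduces from this that $A_x$ and $A_x^*$ preserve the domain of $K$, and that (4.5) and (4.6) hold on that domain. Thus $(A_x)$ is a probe.

Average (4.6) over the eigenvectors of $\rho$ and use Proposition 2.3 and (4.1). This gives $E\le C_\kappa m$, and also
$$\int(\omega-\omega_\kappa)^2d\nu=\sum_x\|([K,A_x]-\omega_\kappa A_x)\Omega\|_2^2\le C(1+\kappa^2)m .$$
By (4.3) and Condition 4.1(1), $\nu(\mathbb R)\ge cm$. Chebyshev's inequality now shows that $\nu$ gives mass at least $cm/2$ to the interval $|\omega-\omega_\kappa|\le C'(1+\kappa)$, with $C'$ independent of $\kappa$.

Since $\omega_\kappa-\omega_0=\beta g\kappa^2$, we can fix $\kappa_1$ so large that the intervals for $\kappa=0$ and $\kappa=\kappa_1$ are at distance at least one. The two corresponding probes satisfy Conditions 3.2 and 3.3. Finally, $aH+b\cdot\mathbf N$ differs by a constant from $(a/\beta)K+(b+a\alpha/\beta)\cdot\mathbf N$, and
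$$(a/\beta)^2+\big((b+a\alpha/\beta)\cdot q\big)^2\ge c\big(a^2+(b\cdot q)^2\big).$$
Theorem 3.4 completes the proof. ∎

## 5. Application to short-range interactions

**Theorem 5.1.** *Assume Conditions 2.1. For every compact $\mathcal K\subset(0,\infty)\times\mathbb R^k$ there are $c,L_0>0$ such that for all $\theta\in\mathcal K$, $L\ge L_0$, $a\in\mathbb R$ and $b\in\mathbb R^k$,*
$$\operatorname{Var}(aH+b\cdot\mathbf N)\ge c\,|\Lambda|\,(a^2+|b|^2).$$

*Proof.* Take $r=R$, and let the cluster be one particle of any given species. By Proposition 4.2, it suffices to verify Conditions 4.1. Item (1) is Lemma 5.2 below.

For (2), take $w_x=\sum_j\bar v(\operatorname{dist}(u_j,B(x,r)))$. Then $w_x\le\sum_\square\bar v(\operatorname{dist}(\square,B(x,r)))\,n_\square$. This matrix has bounded row and column sums, so Schur's test gives $\sum_xw_x^2\le C\mathcal E$.

For (3), bound the norm of the first factor in (4.5) by the $L^2$ norm of its kernel. This gives $\|D_{xy}\|\le\beta\bar v(|x-y|-2r)$, and hence $J\le\sum_{x\ne y}\|D_{xy}\|\le Cm$. ∎

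**Lemma 5.2 (vacancies).** *Under Conditions 2.1, with $r=R$, we have $\sum_x\langle\Gamma_x^2\rangle\ge cm$ for large $L$.*

*Proof.* We show that emptying a ball costs a bounded amount of free energy on average. We use localization in Fock space, as presented in the appendix of Hainzl, Lewin and Solovej (2009).

Take smooth real functions with $\chi_1^2+\chi_2^2=1$, translates of a fixed pair, such that $\chi_1=0$ on $B(x,4r)$ and $\chi_2$ has compact support in $B(x,5r)$. The one-particle isometry $\phi\mapsto\chi_1\phi\oplus\chi_2\phi$ lifts to an isometry $\mathcal J:\mathcal F\to\mathcal F\otimes\mathcal F$. Let $\rho_1,\rho_2$ be the marginals of $\mathcal J\rho\mathcal J^*$. On positions, $\mathcal J$ sends each particle independently to factor $i$ with probability $\chi_i(u_j)^2$.

The identity $\sum_i\|\pi\chi_i\phi\|^2=\|\pi\phi\|^2+\sum_i\|(\nabla\chi_i)\phi\|^2$ and the lower bound $v\ge-\bar v$ give
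$$\operatorname{Tr}H\rho_1+\operatorname{Tr}H\rho_2\le\operatorname{Tr}H\rho+C\langle e_x\rangle,\qquad e_x=\sum_{i:\,u_i\in B(x,5r)}\Big(1+\sum_{j\ne i}\bar v(|u_i-u_j|)\Big).$$
This holds first for pure states in $\mathcal D$, whose marginals are mixtures of vectors in $\mathcal D$. It extends to the form domain by closure, and then to $\rho$. By Schur's test, $\sum_xe_x\le C\mathcal E$.

Let $\mathcal G(\rho')=\operatorname{Tr}\rho'(\beta H-\alpha\cdot\mathbf N)+\operatorname{Tr}\rho'\log\rho'$. Particle numbers add and entropy is subadditive, so
$$\mathcal G(\rho_1)+\mathcal G(\rho_2)\le\mathcal G(\rho)+C\langle e_x\rangle .$$
The Gibbs variational principle and Proposition 2.3 give $\mathcal G(\rho_2)\ge-\log Z_{B(x,5r)}\ge-C$. Hence the relative entropy of $\rho_1$ with respect to $\rho$, which equals $\mathcal G(\rho_1)-\mathcal G(\rho)$, is at most $C+C\langle e_x\rangle$.

In the state $\rho_1$, the ball $B(x,4r)$ is empty with probability one. By monotonicity of relative entropy under measurement, it is empty in the state $\rho$ with probability at least $e^{-C-C\langle e_x\rangle}$. On this event $\Gamma_x=1$. Since $\sum_x\langle e_x\rangle\le Cm$, Jensen's inequality finishes the proof. ∎

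## 6. Application to Coulomb matter

Here we insert neutral clusters. Their dipole interactions are not absolutely summable, so the estimate of $J$ has to exploit cancellation.

**Theorem 6.1.** *Assume Conditions 2.2, and let $b_{\mathcal V}$ be the orthogonal projection of $b$ onto $\mathcal V$. For every compact $\mathcal K\subset(0,\infty)\times\mathbb R^k$ there are $c,L_0>0$ such that for all $\theta\in\mathcal K$, $L\ge L_0$, $a\in\mathbb R$ and $b\in\mathbb R^k$,*
$$\operatorname{Var}(aH+b\cdot\mathbf N)\ge c\,|\Lambda|\,(a^2+|b_{\mathcal V}|^2).$$

*Proof.* Let the cluster consist of one nucleus of species $\sigma$ and $z_\sigma$ electrons of species $\tau$. As $\sigma$ and $\tau$ vary, the vectors $q$ span $\mathcal V$. So it suffices to verify Conditions 4.1 for each of them.

(1) Proposition 2.3, applied with smearing radius one, gives $\langle N\rangle\le C|\Lambda|$. By (4.1), we can now fix $r$ so small that $m\ge2\langle N\rangle$ for large $L$. We use this $r$ in the definition of $\mathcal E$ from here on. Since $1-\Gamma_x^2$ is at most the number of particles in $B(x,4r)$, we get $\sum_x\langle\Gamma_x^2\rangle\ge m/2$.

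(2) Suppose $\gamma_0$ avoids $B(x,3r)$. By Newton's theorem, in $B(x,2r)$ the function $\Phi_{\gamma_0}$ is harmonic and equals the potential of the point charges. Neutrality of $\gamma$ and the mean value property give
$$|I(\gamma,\gamma_0)|\le C\sup_{B(x,r)}|\nabla\Phi_{\gamma_0}|\le C\|\nabla\Phi_{\gamma_0}\|_{L^2(B(x,2r))}.$$
Since $\|\nabla\Phi_\gamma\|_{L^2}\le C$, we may take $w_x=C(1+\|\nabla\Phi\|_{L^2(B(x,2r))})$. The balls are disjoint, so $\sum_xw_x^2\le C(m+\mathcal E)$.

(3) For a cluster $\gamma$ in $B(x,r)$, define the polarization field
$$P_\gamma(u)=\sum_jz_{\sigma_j}(u_j-x)\int_0^1\vartheta\big(u-x-t(u_j-x)\big)\,dt .$$
It is bounded by $C$ and supported in $B(x,2r)$. By neutrality, $\operatorname{div}P_\gamma=-\varrho_\gamma$. Hence $\nabla\Phi_\gamma=4\pi\Pi P_\gamma$, where $\Pi$ is the orthogonal projection onto gradient fields in $L^2(\mathbb R^3;\mathbb C^3)$. For clusters at different sites, Newton's theorem gives
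$$I(\gamma,\gamma')=\frac1{4\pi}\int\nabla\Phi_\gamma\cdot\nabla\Phi_{\gamma'}=4\pi\langle P_{\gamma'},\Pi P_\gamma\rangle_{L^2}.\tag{6.1}$$

Fix $s$, and define a vector field with Hilbert–Schmidt components by
$$\Xi_x(u)=A_x\big[\gamma\mapsto P_\gamma(u)\varphi_x(\gamma)\big]\,\Omega\,A_x(s)^* .$$
It is supported in $B(x,2r)$, and by (4.3) its $L^2$ norm is at most $C$. Expand (6.1) in a real orthonormal basis of the range of $\Pi$ and insert it in (4.5). Cyclicity of the trace then gives
$$\operatorname{Tr}\big(\Omega D_{xy}\Omega(A_x^*A_y)(s)\big)=-4\pi\beta\,\langle\Xi_y,\Pi\,\Xi_x\rangle_{L^2}.$$
Here $\Pi$ acts on $L^2(\mathbb R^3;\mathbb C^3)$ tensored with the Hilbert–Schmidt class, where it is still an orthogonal projection. The $\Xi_x$ have disjoint supports, so
$$\Big|\sum_{x\ne y}\langle\Xi_y,\Pi\,\Xi_x\rangle_{L^2}\Big|\le\Big\|\sum_x\Xi_x\Big\|_{L^2}^2+\sum_x\|\Xi_x\|_{L^2}^2=2\sum_x\|\Xi_x\|_{L^2}^2\le Cm .$$
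The bound is uniform in $s$ and $\kappa$. ∎

*Remark.* By (A.2) below, the total charge satisfies $\langle|z\cdot\mathbf N|\rangle=O(L^2)=o(|\Lambda|)$. Any limit of $p_\Lambda$ is therefore unchanged when a multiple of $z$ is added to $\alpha$, and $b_{\mathcal V}$ cannot be replaced by $b$.

## 7. Thermodynamic limit

The functions $p_\Lambda$ are convex and locally uniformly bounded, so they converge along subsequences as $L\to\infty$. Let $p$ be any such limit, restricted to $\Theta=(0,\infty)\times\mathcal V$. (For convergence of the full sequence, which we do not need, see Ruelle (1969), Lieb and Lebowitz (1972), and Hainzl, Lewin and Solovej (2009).) For $e\in\mathbb R$ and $n\in\mathcal V$, define the entropy and free energy densities by
$$\mathsf s(e,n)=\inf_{(\beta,\alpha)\in\Theta}\big(\beta e-\alpha\cdot n+p(\beta,\alpha)\big),\qquad\mathsf f(\beta,n)=\frac1\beta\sup_{\alpha\in\mathcal V}\big(\alpha\cdot n-p(\beta,\alpha)\big).$$
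Let $\mathcal O$ be the set of $(e,n)$ such that $(-e,n)$ is a subgradient of $p$ at some point of $\Theta$. These are the densities that occur in equilibrium at positive temperature, including those of coexisting phases.

**Theorem 7.1.** *Assume Conditions 2.1 or 2.2.*

1. *On each compact convex subset of $\Theta$, the function $p(\theta)-\frac c2|\theta|^2$ is convex for some $c>0$.*
2. *The set $\mathcal O$ is open, and each of its points comes from exactly one $(\beta,\alpha)\in\Theta$. On $\mathcal O$, the entropy is differentiable with locally Lipschitz gradient $(\beta,-\alpha)$. The temperature $1/\beta$, chemical potentials $\alpha/\beta$ and pressure $p/\beta$ are locally Lipschitz in $(e,n)$.*
3. *For each $\beta$, the function $\mathsf f(\beta,\cdot)$ has a locally Lipschitz gradient on the interior, in $\mathcal V$, of the set where it is finite. There, the pressure is a locally Lipschitz function of $n$.*

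*Proof.* The second derivative of $p_\Lambda$ in the direction $(a,-b)$ is $|\Lambda|^{-1}\operatorname{Var}(aH+b\cdot\mathbf N)$. So (1) follows from Theorems 5.1 and 6.1.

For (2), let $y_0$ be a subgradient at $\theta_0$, and apply (1) on a closed ball of radius $\delta$ about $\theta_0$. If $|y-y_0|<c\delta/2$, then $p(\theta)-y\cdot\theta$ is larger on the boundary of the ball than at its center. It therefore has an interior minimizer $\theta(y)$, which by strict convexity is its unique global minimizer. Thus $\mathcal O$ is open. For two such points $y,y'$, (1) gives
$$(y-y')\cdot(\theta(y)-\theta(y'))\ge c\,|\theta(y)-\theta(y')|^2,$$
so $\theta(\cdot)$ is Lipschitz near $y_0$. The Legendre transform $p^*$ satisfies
$$\theta(y)\cdot(y'-y)\le p^*(y')-p^*(y)\le\theta(y')\cdot(y'-y),$$
and hence $\nabla p^*=\theta(\cdot)$. Since $\mathsf s(e,n)=-p^*(-e,n)$ and $p$ is locally Lipschitz, (2) follows.

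The same argument at fixed $\beta$ proves (3), because every interior point of the domain of the Legendre transform of $p(\beta,\cdot)$ is a subgradient of $p(\beta,\cdot)$. ∎

## Appendix A. A priori bounds

*Proof of Proposition 2.3.* Inequality (2.1) follows from the two bounds
$$T+|W|+\mathcal E\le C(H+CN),\qquad N\le\delta(T+\mathcal E)+C_\delta|\Lambda|\quad(\delta>0).\tag{A.1}$$
Under Conditions 2.1, the first is immediate from superstability, and the second follows from $n_\square\le\delta n_\square^2+1/(4\delta)$.

Under Conditions 2.2 we use two classical inequalities; see Lieb and Seiringer (2010, Chapters 4 and 5). Let $\Upsilon$ be the sum, over the electrons, of the inverse distance to the nearest nucleus.

- *Baxter's inequality* (Baxter, 1980): if all nuclei have charge $\bar z$, then $W\ge-(1+2\bar z)\Upsilon$. As $W$ is affine in each nuclear charge, this extends to charges in $[0,\bar z]$.
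- *The Lieb–Thirring inequality:* in dimension three, with any magnetic field and $V\ge0$, the negative eigenvalues of $\pi^2-V$ sum to at least $-C\int V^{5/2}$.

Fix the nuclear positions, and let $V$ be the positive part of the inverse distance to the nearest nucleus minus one. Then $\int V^{5/2}\le CN$, so the Lieb–Thirring inequality gives $\Upsilon\le\delta T+C_\delta N$.

Next, split $1/|u|=e^{-|u|}/|u|+(1-e^{-|u|})/|u|$. For the first part we average over cells, in the manner of Graf and Schenker (1995). Cut space by a stationary isotropic Poisson process of planes, normalized so that $u$ and $u'$ lie in the same cell with probability $e^{-|u-u'|}$. The first part of the energy is the expected sum of the Coulomb energies within cells. By Baxter's inequality in each cell, it is at least $-C\Upsilon$.

The second kernel equals one at the origin and has Fourier transform $4\pi/(|\mathbf k|^2(1+|\mathbf k|^2))\ge c|\hat\vartheta(\mathbf k)|^2/|\mathbf k|^2$. Its energy is therefore at least $c\mathcal E-CN$. Thus $W\ge c\mathcal E-C\Upsilon-CN$. Together with $|W|\le W+C\Upsilon$ and the bound on $\Upsilon$, this proves the first inequality in (A.1).

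For the second, the Lieb–Thirring inequality with a constant potential on $\Lambda$ bounds the electron number by $N_{\rm el}\le\delta T+C_\delta|\Lambda|$. Take a test function $f$ equal to one on the $r$-neighborhood of $\Lambda$, with $\int|\nabla f|^2\le CL$. Then $z\cdot\mathbf N=(4\pi)^{-1}\int\nabla\Phi\cdot\nabla f$, so
$$(z\cdot\mathbf N)^2\le CL\,\mathcal E .\tag{A.2}$$
Since $N\le2N_{\rm el}+|z\cdot\mathbf N|$, (A.1) follows.

In both cases, (2.1) with $\lambda$ large gives $\beta H-\alpha\cdot\mathbf N\ge cT+N-C|\Lambda|$. By the diamagnetic inequality, the one-particle Dirichlet heat trace satisfies $\operatorname{Tr}e^{-t\pi^2}\le(4\pi t)^{-d/2}|\Lambda|$. The min–max principle and the ideal gas formulas now give $\log Z_\Lambda\le C|\Lambda|$, while the vacuum gives $Z_\Lambda\ge1$. By convexity,
$$\tfrac\beta2\langle H\rangle\le\log Z_\Lambda(\beta/2,\alpha)-\log Z_\Lambda(\beta,\alpha)\le C|\Lambda|,$$
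and the last assertion follows from (2.1). ∎

## Appendix B. Operator domains

Here constants may depend on $\Lambda$ and $\kappa$. Write $A=A_x$. Let $\mathcal Q$ be the form domain of $H$, with the inner product given by the form of $H+C\ge1$. By (2.1), $\|\psi\|_{\mathcal Q}^2$ is equivalent to $\langle\psi,(T+|W|+N+1)\psi\rangle$, and it controls $\langle\psi,\mathcal E\psi\rangle$. Hence (4.6) gives
$$\|[H,A]\psi\|+\|[H,A^*]\psi\|\le C\|\psi\|_{\mathcal Q}\qquad(\psi\in\mathcal D).$$
By (4.2), multiplication by $A^*A=\Gamma_x^2$ is bounded in the $\mathcal Q$-norm. Therefore, for $\psi\in\mathcal D$,
$$\|A\psi\|_{\mathcal Q}^2=\langle A^*A\psi,\psi\rangle_{\mathcal Q}+\langle A\psi,[H,A]\psi\rangle\le C\|\psi\|_{\mathcal Q}^2,$$
$$\|A^*\psi\|_{\mathcal Q}^2=\langle AA^*\psi,\psi\rangle_{\mathcal Q}+\langle A^*\psi,[H,A^*]\psi\rangle\le C\|A^*\psi\|_{\mathcal Q}\|\psi\|_{\mathcal Q}+C\|\psi\|_{\mathcal Q}^2 .$$
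As $\mathcal D$ is dense in $\mathcal Q$, both $A$ and $A^*$ are bounded on $\mathcal Q$, and the commutators extend continuously to $\mathcal Q$. So does the identity
$$\langle\phi,A\psi\rangle_{\mathcal Q}=\langle A^*\phi,\psi\rangle_{\mathcal Q}+\langle\phi,[H,A]\psi\rangle .$$
If $\psi$ is in the domain of $H$, the right side is continuous in $\phi$ for the Hilbert space norm. Thus $A\psi$ is in the domain of $H$, and $HA\psi-AH\psi$ is given by the extended commutator. The same argument applies to $A^*$. Since $H$ and $K$ have the same domain, Definition 3.1(1) holds, and (4.5) and (4.6) extend to that domain by continuity.
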